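\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{enumerate}
\numberwithin{equation}{section}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}[pro]{Lemma}
\newtheorem{cor}[pro]{Corollary}
\newtheorem{theo}[pro]{Theorem}
\newtheorem*{theoetoile}{Theorem}
\newtheorem*{questetoile}{Question}
\theoremstyle{definition}
\newtheorem{defi}[pro]{Definition}
\newtheorem{exem}[pro]{Example}
\newtheorem{rem}[pro]{Remark}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\ib}{\mathfrak{b}}
\newcommand{\SD}{\mathcal{SD}}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\hei}{ht}
\DeclareMathOperator{\Hom}{Hom}
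\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\def\ff{{\bf f}}
\def\aa{{\bf a}}
\def\hh{{\bf h}}
\def\tt{{\bf t}}
\def\ww{{\bf w}}
\def\xx{{\bf x}}

\title[Annihilators of Koszul homology]{Annihilators of Koszul homology, integral closure and sliding depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We settle the question of Corso, Huneke, Katz and Vasconcelos on whether the annihilators of the nonzero Koszul homology modules of an unmixed ideal $I$ in a Cohen-Macaulay local ring are integral over $I$. The answer is positive for all these modules if $I$ is primary to the maximal ideal, or equimultiple, or satisfies the sliding depth condition $\SD_1$. It is positive for the first Koszul homology module of every unmixed ideal. These results follow from one theorem, which holds for modules over any Noetherian ring and is proved by perturbing the Koszul complex along an arc. In general the answer is negative. We give a perfect ideal with sliding depth, in a polynomial ring in seven variables over any field, for which the containment fails. We also derive consequences for links and residual intersections.
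\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Koszul homology has controlled the theory of residual intersections since the work of Huneke \cite{Hu83} and of Herzog, Vasconcelos and Villarreal \cite{HVV85}. Let $I=(\ff)=(f_1,\ldots,f_r)$ be an ideal of height $g$ in a Cohen-Macaulay local ring $R$ of dimension $d$. The modules $H_i=H_i(\ff;R)$ are nonzero exactly for $0\leq i\leq r-g$. They are all annihilated by $I$ and have the same support as $R/I$. The hypotheses that one puts on them usually concern their depth.

\begin{defi}
The ideal $I$ satisfies $\SD_k$ if
$$\depth(H_i)\geq \min\{d-g,\ d-r+i+k\}\quad\text{for all } i.$$
It has \emph{sliding depth} if it satisfies $\SD_0$, and it is \emph{strongly Cohen-Macaulay} if all the nonzero $H_i$ are Cohen-Macaulay.
\end{defi}

Much less is known about their annihilators. If $I$ is unmixed and generically a complete intersection, then $\ann_R(H_i)=I$ for $0\leq i\leq r-g$, as one sees at the minimal primes of $I$. Without a bound on the local number of generators this fails, even for Gorenstein ideals of a polynomial ring (see Proposition~\ref{fibres}). Corso, Huneke, Katz and Vasconcelos proposed the integral closure $\overline I$ as the correct upper bound.

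\begin{questetoile}[\cite{CHKV06}]
Let $I$ be an unmixed ideal in a Cohen-Macaulay local ring $R$. Is $\ann_R(H_i)\subset \overline I$ whenever $H_i\neq 0$?
\end{questetoile}

The results of \cite{CHKV06} concern the two extreme modules: $H_1$, mainly for ideals primary to the maximal ideal, and $H_{r-g}$. The latter is faithful over $R/I$ when $R$ is Gorenstein, by linkage. To our knowledge the question was open for the intermediate modules, even for zero-dimensional ideals of a polynomial ring.

\smallskip
Annihilators became important for residual intersections when conditions on the local number of generators were removed from that theory. Hassanzadeh and Na\'eliton \cite{HN16} related the acyclicity of residual approximation complexes to the common annihilator of the positive Koszul homology modules. Chardin, Na\'eliton and Tran \cite{CNT19} proved, by an annihilator computation, that the residual intersections of an ideal satisfying $\SD_1$ are Cohen-Macaulay; see also \cite{BH19}.

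\smallskip
In this paper we answer the question. The condition $\SD_1$ of \cite{CNT19} turns out to be the dividing line among the conditions $\SD_k$. We write $\ell(I)$ for the analytic spread of $I$.

\begin{theoetoile}[Theorem~\ref{cases}]
Let $(R,\m)$ be a Noetherian local ring and let $I=(f_1,\ldots,f_r)\subset\m$ be an ideal of height $g$. Then $\ann_R(H_i)\subset\overline I$ in each of the following cases:
\begin{enumerate}
\item[\rm (i)] $0\leq i\leq r-\ell(I)$;
\item[\rm (ii)] $i=1$, $I$ is unmixed and $r>g$;
\item[\rm (iii)] $0\leq i\leq r-g$ and $I$ satisfies $\SD_1$.
\end{enumerate}
\end{theoetoile}

There is no restriction on the characteristic, and $R$ need not be Cohen-Macaulay. If it is, then (i) covers all the nonzero Koszul homology of $\m$-primary ideals, and more generally of equimultiple ideals. Item (iii) covers all the nonzero Koszul homology of strongly Cohen-Macaulay ideals.

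\smallskip
The second main result shows that the answer is negative in general. It also shows that the bound in (i) is sharp and that $\SD_1$ cannot be replaced by $\SD_0$ in (iii).

\begin{theoetoile}[Theorem~\ref{counter}]
Let $k$ be a field, let $R=k[t_1,t_2,t_3,x_0,x_1,x_2,x_3]$ localized at the origin, and let
$$I=\big(x_ix_j\ (0\leq i<j\leq 3),\quad x_j^2-t_jx_0^2\ (1\leq j\leq 3),\quad x_0^3\big).$$
Then $I$ is a perfect ideal of height four with sliding depth. The module $H_4$ is nonzero and is annihilated by $x_0^2$, but $x_0^2\notin\overline I$.
\end{theoetoile}

Item (ii) is also sharp: over a Cohen-Macaulay ring the containment can fail for $H_2$ (Example~\ref{second}).

\smallskip
The idea behind the positive results is the following. If $c\notin\overline I$, there is an arc along which $c$ vanishes to smaller order than $\ff$. We perturb $\ff$, by terms of higher order than $c$, to a sequence that vanishes identically on the arc. For dimension reasons, the perturbed Koszul complex has homology along the arc. On the other hand it is congruent to the original one to high order, so an element that annihilates $H_i$ must vanish to high order on the arc.

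\smallskip
The paper is organized as follows.

\smallskip
In Section~\ref{S2}, we recall what we need about integral closure and prove the perturbation statement, Proposition~\ref{perturb}.

\smallskip
In Section~\ref{S3}, we prove the general containment theorems, Theorems~\ref{local} and~\ref{global}, and deduce Theorem~\ref{cases}.

\smallskip
In Section~\ref{S4}, we apply these results to Loewy lengths, to links and to residual intersections.

\smallskip
In Section~\ref{S5}, we locate the degrees of the first two Koszul homology modules of certain systems of nine quadrics in four variables.

\smallskip
Finally, in Section~\ref{S6}, we let these systems degenerate and obtain the counterexample.

\section{Arcs and perturbations of Koszul complexes}\label{S2}

All rings are commutative and Noetherian. We write $K_\bullet(\hh;M)$, $Z_i(\hh;M)$ and $H_i(\hh;M)$ for the Koszul complex of a sequence $\hh$ with coefficients in $M$, its cycles and its homology. The zero module has infinite depth. We use the definition of $\SD_k$ given above over any local ring.

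\smallskip
Let $\hh=h_1,\ldots,h_p$ lie in the maximal ideal of a local ring, and let $M\neq0$ be finitely generated. By depth sensitivity and rigidity of the Koszul complex \cite[Section~1.6]{BH98},
\begin{equation}\label{range}
H_i(\hh;M)\neq 0\quad\Longleftrightarrow\quad 0\leq i\leq p-\grade((\hh),M).
\end{equation}

We use the following standard facts on integral closure \cite[Chapters~1 and~5]{HS06}.
\begin{enumerate}
\item[(a)] Integral closure commutes with localization. An element is integral over $I$ if and only if it is so modulo every minimal prime.
\item[(b)] If $R\to R'$ is faithfully flat, then $\overline{IR'}\cap R=\overline I$.
\item[(c)] (McAdam) If $(R,\m)$ is formally equidimensional and $\m\in\Ass(R/\overline I)$, then $\ell(I)=\dim(R)$.
\end{enumerate}

The next lemma is a well-known form of the valuative criterion. We include the proof because we need to control the residue field.

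\begin{lem}\label{arc}
Let $(R,\m,k)$ be a local ring with $k$ algebraically closed, let $I\subset\m$ be an ideal and let $P$ be a prime ideal. Suppose that $c\in R$ is not integral over $I$ modulo $P$. Then there exist a complete discrete valuation ring $V$ and a local homomorphism $\varphi:R\to V$, inducing an isomorphism of residue fields, such that $\varphi(P)=0$ and $\varphi(c)\notin\varphi(I)V$.
\end{lem}

\begin{proof}
We may assume that $P=0$, so that $c\neq0$. If $c$ is a unit, take $R\to k\to k[[u]]$. Suppose that $c\in\m$, and set $B=R[I/c]$ and $\n=\m B+(I/c)B$.

If $1\in\n$, then $1-\mu\in\sum_{j=1}^N I^j/c^j$ for some $\mu\in\m$ and some $N$. Multiplying by $c^N$ gives an equation of integral dependence of $c$ over $I$, which is excluded. Hence $\n$ is a proper ideal, and $B/\n=k$.

The element $c$ is a nonzerodivisor in the maximal ideal of the completion $\widehat{B_\n}$. Let $\q$ be maximal among the primes of $\widehat{B_\n}$ that do not contain $c$. Then $\widehat{B_\n}/\q$ is a complete local domain of dimension one. Its normalization $V$ is a complete discrete valuation ring with residue field $k$. In $V$ the image of $c$ is nonzero, and the image of $I/c$ lies in the maximal ideal. The assertion follows.
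\end{proof}

\begin{pro}\label{perturb}
Let $S$ be a ring, $N$ a finitely generated $S$-module and $\pi\in S$ a nonzerodivisor on $N$. Let $\varepsilon:S\to V$ be a surjection onto a discrete valuation ring, with kernel $\PP$, and let $\hh=h_1,\ldots,h_p$ be a sequence in $\PP$. Suppose that $N_\PP\neq0$ and that
$$0\leq i\leq p-\depth(N_\PP).$$
If $c\in S$ annihilates $H_i(\hh;N/\pi N)$, then $\varepsilon(c)\in\varepsilon(\pi)V$.
\end{pro}

\begin{proof}
Set $H=H_i(\hh;N)$. The exact sequence $0\to N\xrightarrow{\pi}N\to N/\pi N\to0$ gives an injection
$$H/\pi H\hookrightarrow H_i(\hh;N/\pi N).$$
Therefore $cH\subset\pi H$.

By \eqref{range}, $H_\PP\neq0$. Hence $H\otimes_SV$ is a finitely generated $V$-module of positive rank, and there is an $S$-linear surjection $H\to V$. Applying it to the inclusion $cH\subset\pi H$ gives the result.
\end{proof}

\section{Annihilators of Koszul homology and integral closure}\label{S3}

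We first treat one associated prime at a time.

\begin{theo}\label{local}
Let $(R,\m)$ be a local ring and let $I=(\ff)=(f_1,\ldots,f_r)\subset\m$. Let $M$ be a finitely generated $R$-module, let $P\in\Ass(M)$ and set $D=\dim(R/P)$. Let $i\geq0$ and suppose that
\begin{equation}\label{hyp}
\depth\big(H_j(\ff;M)\big)>D-r+j\quad\text{for all } 0\leq j<i.
\end{equation}
Then every element of $\ann_R(H_i(\ff;M))$ is integral over $I$ modulo $P$.
\end{theo}

Notice that \eqref{hyp} is automatic if $i\leq r-D$.

\begin{proof}
Set $H_j=H_j(\ff;M)$. Suppose that $c$ annihilates $H_i$ and is not integral over $I$ modulo $P$.

\smallskip
\emph{Step 1: the residue field.} There is a flat local extension $R\to R'$ such that $\m R'$ is the maximal ideal of $R'$ and $R'/\m R'$ is algebraically closed \cite[$0_{\rm III}$, 10.3.1]{EGA}. Tensoring with $R'$ commutes with Koszul homology and preserves depth and dimension. By (a) and (b), $c$ is not integral over $IR'$ modulo some prime $P'$ minimal over $PR'$. This prime is associated to $M\otimes_RR'$, and $\dim(R'/P')\leq D$. So we may assume that the residue field of $R$ is algebraically closed.

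\smallskip
\emph{Step 2: auxiliary elements.} Set $m=\max\{0,\,i-r+D\}$. We claim that there is a sequence $\tt=t_1,\ldots,t_m$ in $\m$ such that
\begin{equation}\label{aux}
H_{i-j}(\tt;H_j)=0\quad\text{for all }0\leq j<i.
\end{equation}
If $m=0$, the empty sequence works. Suppose that $m>0$. By prime avoidance, choose successively $t_b\in\m$ regular on $H_j/(t_1,\ldots,t_{b-1})H_j$ for every $j<i$ with $\depth(H_j)\geq b$. For $j<i$ we then have, by \eqref{hyp},
$$\grade((\tt),H_j)\geq\min\{m,\depth(H_j)\}>D-r+j=m-(i-j).$$
Now \eqref{aux} follows from \eqref{range}.

\smallskip
\emph{Step 3: the perturbation.} Let $\varphi:R\to V$ be as in Lemma~\ref{arc}, let $v$ be the valuation of $V$, and set $e=v(\varphi(c))+1$. Then $v(\varphi(f_a))\geq e$ for all $a$.

Set $S=R[[u]]$ and $N=M\otimes_RS$. Extend $\varphi$ to $\varepsilon:S\to V$ by sending $u$ to a uniformizer. As $V$ is complete and has the same residue field as $R$, the map $\varepsilon$ is surjective. Let $\PP$ be its kernel. We can choose $\alpha_a,\beta_b\in S$ such that
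$$f'_a:=f_a-u^e\alpha_a\in\PP\quad(1\leq a\leq r),\qquad t'_b:=t_b-u\beta_b\in\PP\quad(1\leq b\leq m).$$
Let $\hh$ be the sequence $\ff',\tt'$, of length $r+m$.

\smallskip
\emph{Step 4: $c$ annihilates $H_i(\hh;N/u^eN)$.} The sequences $\ff'$ and $\ff$ agree in $\overline S=S/u^eS$, which is a free $R$-module. Hence $H_j(\ff';N/u^eN)=H_j\otimes_R\overline S$, and there is a spectral sequence
$$E^2_{p,j}=H_p(\tt';H_j\otimes_R\overline S)\ \Longrightarrow\ H_{p+j}(\hh;N/u^eN).$$
The powers of $u$ define a finite filtration of $H_j\otimes_R\overline S$. Its factors are isomorphic to $H_j$, and $\tt'$ acts on them as $\tt$ does. Therefore \eqref{aux} gives $E^2_{i-j,j}=0$ for $j<i$. It follows that $H_i(\hh;N/u^eN)$ is a quotient of $E^2_{0,i}$, hence of $H_i\otimes_R\overline S$. So it is annihilated by $c$.

\smallskip
\emph{Step 5: conclusion.} The prime $PS$ is associated to $N$, since $S/PS$ embeds in $N$ by flatness. It is contained in $\PP$. Thus $N_\PP\neq0$ and
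$$\depth(N_\PP)\leq\dim\big((S/PS)_\PP\big)\leq\dim(S/PS)-\dim(S/\PP)=D.$$
Consequently $i\leq r+m-D\leq r+m-\depth(N_\PP)$. Proposition~\ref{perturb}, applied with $\pi=u^e$, gives $v(\varphi(c))\geq e$. This contradicts the definition of $e$.
\end{proof}

After localization, the dimension can be replaced by the analytic spread. In the next statement one may take $M=R$. For an arbitrary finitely generated module $M$, it applies over the ring $R/\ann_R(M)$.

\begin{theo}\label{global}
Let $R$ be a ring, let $I=(\ff)=(f_1,\ldots,f_r)$ be an ideal and let $M$ be a faithful finitely generated $R$-module. Let $i\geq0$. Suppose that for every prime $\p\supset I$,
$$\depth\big(H_j(\ff;M)_\p\big)>\ell(I_\p)-r+j\quad\text{for all } 0\leq j<i.$$
Then $\ann_R(H_i(\ff;M))\subset\overline I$.
\end{theo}

\begin{proof}
Suppose that $c\notin\overline I$ annihilates $H_i(\ff;M)$. Let $\p$ be a minimal prime of $\overline I:c$; it contains $I$. We replace $R$ by the completion of $R_\p$, and denote its maximal ideal by $\m$. The module $M$ remains faithful. The depths and the analytic spread at $\p$ do not change. By (a) and (b) we still have $c\notin\overline I$, and moreover $\m^nc\subset\overline I$ for some $n$.

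By (a), there is a minimal prime $P$ of $R$ such that $c$ is not integral over $I$ modulo $P$. As $M$ is faithful, $P\in\Ass(M)$. In the complete local domain $R/P$, the maximal ideal is associated to the integral closure of $I(R/P)$. Hence (c) gives
$$\dim(R/P)=\ell(I(R/P))\leq\ell(I).$$
So \eqref{hyp} holds, and Theorem~\ref{local} shows that $c$ is integral over $I$ modulo $P$. This is a contradiction.
\end{proof}

We can now prove the positive part of the answer.

\begin{theo}\label{cases}
Let $(R,\m)$ be a local ring of dimension $d$ and let $I=(\ff)=(f_1,\ldots,f_r)\subset\m$ be an ideal of height $g$. Then $\ann_R(H_i(\ff;R))\subset\overline I$ in each of the following cases:
\begin{enumerate}
\item[\rm (i)] $0\leq i\leq r-\ell(I)$;
\item[\rm (ii)] $i=1$ and $\ell(I_\p)<r$ for all $\p\in\Ass(R/I)$, which holds if $I$ is unmixed and $r>g$;
\item[\rm (iii)] $0\leq i\leq r-g$ and $I$ satisfies $\SD_1$.
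\end{enumerate}
\end{theo}

\begin{proof}
(i) For $\p\supset I$ and $j<i$ we have $\ell(I_\p)-r+j\leq\ell(I)-r+j<0$. So Theorem~\ref{global} applies.

\smallskip
(ii) Let $\p\supset I$. One always has $\ell(I_\p)\leq r$. If equality holds, then $\p\notin\Ass(R/I)$, so that $\depth((R/I)_\p)>0$. In all cases $\depth((R/I)_\p)>\ell(I_\p)-r$, and Theorem~\ref{global} applies. If $I$ is unmixed, then $\ell(I_\p)\leq\hei(\p)=g$ for every $\p\in\Ass(R/I)$.

\smallskip
(iii) For $j<i\leq r-g$ we have $d-r+j+1\leq d-g$. Hence $\SD_1$ gives $\depth(H_j(\ff;R))>d-r+j$. Now apply Theorem~\ref{local} to each minimal prime of $R$, and use (a).
\end{proof}

\begin{rem}
Some hypothesis is needed in (ii). The ideal $I=(x^2,xy)$ of $k[[x,y]]$ has $H_1\simeq k[[x,y]]/(x)$, and $x\notin\overline I$. Here the maximal ideal is associated to $I$, and $\ell(I)=r=2$.
\end{rem}

\section{Loewy lengths, links and residual intersections}\label{S4}

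We begin with the zero-dimensional case.

\begin{cor}\label{primary}
Let $(R,\m)$ be a local ring of dimension $d>0$, let $I=(f_1,\ldots,f_r)$ be $\m$-primary and let $0\leq i\leq r-d$. Then $I$ is a reduction of $\ann_R(H_i(\ff;R))$. In particular:
\begin{enumerate}
\item[\rm (i)] if $I$ is integrally closed, then $H_i(\ff;R)$ is a faithful $R/I$-module;
\item[\rm (ii)] if $I\subset\m^e$, then $\m^{e-1}H_i(\ff;R)\neq0$.
\end{enumerate}
\end{cor}

\begin{proof}
Since $\ell(I)=d$, Theorem~\ref{cases}(i) gives $I\subset\ann_R(H_i(\ff;R))\subset\overline I$. For (ii), notice that $\m^{e-1}\not\subset\overline{\m^e}$ because $d>0$.
\end{proof}

The bound in (ii) is attained for $e=2$ by the ideals of Proposition~\ref{fibres}.

\smallskip
Over a ring that is not Gorenstein, linking twice by the same regular sequence need not return the original ideal. It often returns an integral extension of it.

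\begin{cor}\label{links}
Let $R$ be a Cohen-Macaulay local ring, let $I$ be an ideal of height $g$ and let $\ia\subset I$ be generated by a regular sequence of length $g$. If $I$ is equimultiple or satisfies $\SD_1$, then
$$I\subset\ia:(\ia:I)\subset\overline I.$$
\end{cor}

\begin{proof}
If $I=(f_1,\ldots,f_r)$, then $H_{r-g}(\ff;R)\simeq(\ia:I)/\ia$. The annihilator of this module is $\ia:(\ia:I)$. Apply Theorem~\ref{cases}(i) or (iii).
\end{proof}

Recall that a proper ideal $J=\ia:I$ is an \emph{$s$-residual intersection} of $I$ if $\ia=(a_1,\ldots,a_s)\subset I$ and $\hei(J)\geq s$. The annihilators of the modules $H_i(\aa;R)$ were studied in \cite{HN16} under sliding depth hypotheses on $I$. The following bound needs no hypothesis on depths or on local numbers of generators.

\begin{cor}\label{residual}
Let $R$ be a Cohen-Macaulay local ring and let $J=\ia:I$ be an $s$-residual intersection of a proper ideal $I$, with $\ia=(a_1,\ldots,a_s)$. Then
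$$\ann_R(H_i(\aa;R))\subset\overline I\quad\text{for all } 1\leq i\leq s-\ell(I).$$
\end{cor}

\begin{proof}
It suffices to check the containment at each $\p\in\Ass(R/\overline I)$. By (c),
$$\hei(\p)=\ell(I_\p)\leq\ell(I)\leq s-i<s.$$
Hence $J\not\subset\p$, so $\aa$ generates $I_\p$. As $i\leq s-\ell(I_\p)$, Theorem~\ref{cases}(i) applies to the sequence $\aa$ in $R_\p$.
\end{proof}

\section{Duality and linear Koszul cycles}\label{S5}

In this section and the next one, polynomial rings in $\xx=x_0,x_1,x_2,x_3$ are graded by the degree in $\xx$. The component of degree $e$ of a graded module $N$ is denoted by $N_{[e]}$. For a graded module $N$ over $A[\xx]$, we write $N^\vee=\bigoplus_e\Hom_A(N_{[-e]},A)$.

\smallskip
We need the usual duality for Koszul complexes over a base ring.

\begin{lem}\label{duality}
Let $A$ be a ring and let $\hh=h_1,\ldots,h_p$ be forms in $R=A[\xx]$ whose degrees add up to $\sigma$. Suppose that $(\hh)$ contains a power of $(\xx)$. Then there are isomorphisms of graded $R$-modules
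$$H_j(\hh;R)\simeq H^{p-4-j}\big(K_\bullet(\hh;R)^\vee\big)(4-\sigma).$$
\end{lem}

\begin{proof}
Set $K_\bullet=K_\bullet(\hh;R)$. Its homology is $(\xx)$-torsion, and $H^4_{(\xx)}(R)\simeq R^\vee(4)$ is the only nonzero local cohomology module of $R$. The two spectral sequences of the tensor product of $K_\bullet$ with the \v Cech complex on $\xx$ therefore give
$$H_j(K_\bullet)\simeq H_{j+4}(K_\bullet\otimes_RR^\vee(4)).$$
The self-duality of the Koszul complex identifies $K_l\otimes_RR^\vee$ with $K_{p-l}^\vee(-\sigma)$, compatibly with the differentials.
\end{proof}

Let $L$ be a field and let $t_1,t_2,t_3\in L$. Denote by $\ww$ the sequence of nine quadrics
\begin{equation}\label{quadrics}
x_ix_j\quad(0\leq i<j\leq3),\qquad x_j^2-t_jx_0^2\quad(1\leq j\leq3).
\end{equation}
Let $U$ be the space of linear forms in $L[\xx]$, and let $e_0,\ldots,e_3\in U^*$ be the basis dual to $\xx$. Set $t_0=1$. The span of $\ww$ is the hyperplane
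\begin{equation}\label{hyperplane}
W=\Big\{w\in\Sym^2(U)\ \Big|\ \sum_{i=0}^3t_i\,w(e_i)=0\Big\}.
\end{equation}

The first item below is a case of Green's vanishing theorem \cite[Theorem~3.a.1]{Gr84}. The second one treats the borderline degree.

\begin{lem}\label{linear}
With the above notation,
\begin{enumerate}
\item[\rm (i)] $Z_4(\ww;L[\xx])_{[e]}=0$ for $e\leq9$;
\item[\rm (ii)] if $t_1t_2t_3\neq0$, then $Z_3(\ww;L[\xx])_{[e]}=0$ for $e\leq7$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $L$ is algebraically closed. Since $Z_p$ is torsion-free, it suffices to show that every cycle $z\in\bigwedge^pW\otimes U$ is zero, for $p=4$ in (i) and $p=3$ in (ii).

To $z$ we attach a polynomial function $\Omega(a;b_1,\ldots,b_p)$ on $(U^*)^{p+1}$, by the rule
$$(w_1\wedge\cdots\wedge w_p)\otimes x\ \longmapsto\ x(a)\det\big(w_\alpha(b_\beta)\big).$$
It is linear in $a$, quadratic in each $b_\beta$ and antisymmetric in $b_1,\ldots,b_p$. It determines $z$, because evaluations at points span the dual of $\Sym^2(U)$. Expanding the determinant shows that the equation $\partial z=0$ reads $\Omega(a;a,b_2,\ldots,b_p)=0$. Hence $\Omega$ vanishes whenever $a$ lies in the span of $b_1,\ldots,b_p$.

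\smallskip
(i) Four general vectors span $U^*$, so $\Omega=0$.

\smallskip
(ii) Here $\Omega$ vanishes on a dense subset of the irreducible hypersurface defined by $\det(a,b_1,b_2,b_3)$. Therefore
$$\Omega(a;b_1,b_2,b_3)=\det(a,b_1,b_2,b_3)\,\Theta(b_1,b_2,b_3),$$
where $\Theta$ is a symmetric trilinear form. By \eqref{hyperplane}, $\sum_it_i\,\Omega(a;e_i,b,b')=0$ for all $a,b,b'$. This means that
$$\theta(b,b'):=\sum_{i=0}^3t_i\,\Theta(e_i,b,b')\,e_i$$
lies in the span of $b$ and $b'$ whenever these two vectors are independent.

Let $i,j,l$ be any three distinct indices, and recall that all the $t_i$ are nonzero.
\begin{itemize}
\item Taking $(b,b')=(e_j,e_l)$ gives $\Theta(e_i,e_j,e_l)=0$.
\item Taking $(b,b')=(e_j,e_j+e_l)$ then gives $\Theta(e_i,e_j,e_j)=0$.
\item It follows that $\theta(e_i+e_j,e_i+e_l)=t_i\,\Theta(e_i,e_i,e_i)\,e_i$. Since $e_i$ is not in the span of $e_i+e_j$ and $e_i+e_l$, we get $\Theta(e_i,e_i,e_i)=0$.
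\end{itemize}
Thus $\Theta=0$, and $z=0$.
\end{proof}

\begin{pro}\label{fibres}
Suppose that $(t_1,t_2,t_3)\neq0$. Then $x_0^3\in(\ww)$, and $L[\xx]/(\ww)$ has Hilbert function $(1,4,1)$. Moreover,
\begin{enumerate}
\item[\rm (i)] $H_1(\ww;L[\xx])$ is concentrated in degrees $3$ and $4$;
\item[\rm (ii)] if $t_1t_2t_3\neq0$, then $H_2(\ww;L[\xx])$ is concentrated in degrees $5$ and $6$.
\end{enumerate}
In particular, if $t_1t_2t_3\neq0$, then $(\ww)$ is a Gorenstein ideal and $(\xx)^2$ annihilates both modules.
\end{pro}

\begin{proof}
For $j\geq1$ we have
\begin{equation}\label{cubes}
\begin{aligned}
t_jx_0^3&=x_j(x_0x_j)-x_0(x_j^2-t_jx_0^2),\\
x_j^3&=x_j(x_j^2-t_jx_0^2)+t_jx_0(x_0x_j).
\end{aligned}
\end{equation}
So $(\ww)$ contains all cubics, which gives the Hilbert function. The multiplication of linear forms in the quotient has matrix $\operatorname{diag}(1,t_1,t_2,t_3)$. Hence the quotient is Gorenstein when $t_1t_2t_3\neq0$.

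For $j\geq1$ the map $\bigwedge^jW\to\bigwedge^{j-1}W\otimes\Sym^2(U)$ is injective. Thus $H_j(\ww;L[\xx])$ vanishes in degrees at most $2j$. By Lemma~\ref{duality}, $H_j(\ww;L[\xx])_{[e]}$ is dual to $H_{5-j}(\ww;L[\xx])_{[14-e]}$. By Lemma~\ref{linear}, the latter is zero for $j=1$ and $e\geq5$. If $t_1t_2t_3\neq0$, it is also zero for $j=2$ and $e\geq7$.
\end{proof}

\section{A perfect ideal with sliding depth}\label{S6}

We now regard $t_1,t_2,t_3$ as variables. Let $k$ be a field, and set
$$A=k[t_1,t_2,t_3],\qquad R=A[\xx].$$
Let $\ff$ be the sequence formed by the nine quadrics $\ww$ of \eqref{quadrics} and by $x_0^3$. Set $I=(\ff)$, $K_\bullet=K_\bullet(\ff;R)$ and $H_j=H_j(\ff;R)$.

By the second identity in \eqref{cubes}, $I$ contains all cubics in $\xx$. Therefore $H_0=R/I$ is a free $A$-module with basis
$$1,\ x_0,\ x_1,\ x_2,\ x_3,\ x_0^2.$$
In particular, all the $H_j$ are finitely generated $A$-modules.

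Let $\p\neq(t_1,t_2,t_3)$ be a prime of $A$ with residue field $L$. Then $x_0^3\in(\ww)L[\xx]$, so there are isomorphisms of graded $L[\xx]$-modules
\begin{equation}\label{split}
H_j(K_\bullet\otimes_AL)\simeq H_j(\ww;L[\xx])\oplus H_{j-1}(\ww;L[\xx])(-3).
\end{equation}

\begin{lem}\label{ext}
One has $\Ext^1_A(H_1,A)=0$.
\end{lem}

\begin{proof}
We consider each graded component $N=(H_1)_{[e]}$ separately. Since $H_0$ is free over $A$, the cycles $Z_1$ form a direct summand of $K_1$ as an $A$-module. The formation of $Z_1$ and of $H_1$ thus commutes with any base change from $A$.

Suppose that $e\leq4$. The module $(K_2)_{[e]}$ is zero for $e\leq3$, and it is the second exterior power of the $A$-span of $\ww$ for $e=4$. So $(K_2)_{[e]}\to(Z_1)_{[e]}$ is injective on every fibre over $A$. Hence its cokernel $N$ is projective.

Suppose that $e\geq5$. By \eqref{split} and Proposition~\ref{fibres}, the fibre of $N$ at any prime other than $(t_1,t_2,t_3)$ has dimension $1$ if $e=5$, and is zero if $e>5$. So $N$ is locally free of rank at most one away from the origin of $\Spec(A)$. Its torsion submodule $T$ therefore has finite length. As $A$ is factorial, $N/T$ is either zero or isomorphic to an ideal $\ib$ with $A/\ib$ of finite length. Since $A$ is regular of dimension three,
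$$\Ext^1_A(T,A)=0\quad\text{and}\quad\Ext^1_A(\ib,A)\simeq\Ext^2_A(A/\ib,A)=0.$$
It follows that $\Ext^1_A(N,A)=0$.
\end{proof}

\begin{theo}\label{counter}
Let $\m$ be the ideal generated by the seven variables of $R$. Then $I_\m$ is a perfect ideal of height four with sliding depth, and
$$(H_4)_\m\neq0,\qquad x_0^2\,H_4=0,\qquad x_0^2\notin\overline{I_\m}.$$
\end{theo}

\begin{proof}
As $R/I$ is finite and free over $A$, it is Cohen-Macaulay of dimension three. So $I_\m$ is perfect of height four. There are ten generators, hence $(H_j)_\m\neq0$ for $0\leq j\leq6$ by \eqref{range}. Modulo all the variables except $x_0$, the ideal $I$ becomes $(x_0^3)$. This shows that $x_0^2\notin\overline{I_\m}$.

\smallskip
In the rest of the proof we omit the shifts of degree. By Lemma~\ref{duality}, $H_j\simeq H^{6-j}(K_\bullet^\vee)$. The graded components of $K_\bullet$ are finite complexes of free $A$-modules. So there is a spectral sequence of $R$-modules
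$$E_2^{p,q}=\Ext^p_A(H_q,A)\ \Longrightarrow\ H^{p+q}(K_\bullet^\vee).$$
Here $E_2^{p,0}=0$ for $p>0$ because $H_0$ is free, and $E_2^{1,1}=0$ by Lemma~\ref{ext}. We obtain $R$-linear maps
\begin{equation}\label{top}
H_6\simeq\Hom_A(H_0,A),\qquad H_5\simeq\Hom_A(H_1,A),\qquad H_4\hookrightarrow\Hom_A(H_2,A).
\end{equation}

Let $L$ be the fraction field of $A$. By \eqref{split} and Proposition~\ref{fibres}, $x_0^2$ annihilates $H_2\otimes_AL$. Thus $x_0^2H_2$ is a torsion $A$-module, on which every $A$-linear map $H_2\to A$ vanishes. Therefore $x_0^2$ annihilates $\Hom_A(H_2,A)$. By \eqref{top}, it annihilates $H_4$.

\smallskip
It remains to check sliding depth. Here $d=7$, $r=10$ and $g=4$, so the condition is $\depth((H_j)_\m)\geq j-3$ for $j\leq6$. These depths can be computed over $A$ at the origin. By \eqref{top}, the $A$-module $H_6$ is free, $H_5$ is reflexive and $H_4$ is torsion-free. Their depths are thus at least $3$, $2$ and $1$, respectively.
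\end{proof}

\begin{rem}
Since $\ell(I_\m)\leq7$, Theorem~\ref{cases}(i) shows that the annihilators of $(H_1)_\m$, $(H_2)_\m$ and $(H_3)_\m$ are integral over $I_\m$. The same result, together with Theorem~\ref{counter}, forces $\ell(I_\m)=7$. So the containment fails at $i=r-\ell(I_\m)+1$, the first index not covered by Theorem~\ref{cases}(i). Similarly, Theorem~\ref{local} forces $\depth((H_3)_\m)=0$, while $\SD_1$ would require this depth to be positive.
\end{rem}

The last example shows that Theorem~\ref{cases}(ii) does not extend to $H_2$. It also shows that Corollary~\ref{links} fails for general Cohen-Macaulay ideals.

\begin{exem}\label{second}
Let $R=k[[y,t_1,t_2,z_1,z_2]]/(z_1,z_2)^2$, which is Cohen-Macaulay of dimension three, and let
$$I=(y^2,\ z_1+t_1y,\ z_2+t_2y).$$
Then $R/I\simeq k[[y,t_1,t_2]]/(y^2)$, so $I$ is a Cohen-Macaulay ideal of height one. Setting $t_1=t_2=z_1=z_2=0$ shows that $y\notin\overline I$.

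As $y^2$ is a nonzerodivisor, $H_2$ is the annihilator of $I$ in $R/(y^2)$. This ring is free over $k[[t_1,t_2]]$, with basis $1,z_1,z_2,y,yz_1,yz_2$. The elements $yz_1$ and $yz_2$ are annihilated by $I$. For coefficients $a,b_1,b_2,c$ in $k[[t_1,t_2]]$, we have
$$(a+b_1z_1+b_2z_2+cy)(z_i+t_iy)=az_i+at_iy+t_i(b_1yz_1+b_2yz_2)+cyz_i.$$
If this vanishes for $i=1,2$, then $a=0$ and $t_1b_2=t_2b_1=0$, and then $c=0$. Hence $H_2$ is generated by $yz_1$ and $yz_2$. It is nonzero and is annihilated by $y$.
\end{exem}

\begin{rem}
One point is left open. For unmixed ideals of regular rings, the containment always holds for $H_1$ and can fail for $H_4$. We do not know whether it can fail for $H_2$ or $H_3$ over a regular ring.
\end{rem}

\end{document}
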